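\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\tim}{\widehat{\otimes}_\pi}

\begin{document}

\title[A short proof of the classification of $C(K)\tim C(L)$]{A short proof of the isomorphic classification of projective tensor products of spaces of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Causey, Galego and Samuel proved that the spaces $C(\omega^{\omega^\xi})\tim C(\omega^{\omega^\zeta})$, $0\leqslant\zeta\leqslant\xi<\omega_1$, represent without repetition the isomorphism classes of $C(K)\tim C(L)$ for countably infinite compact metric spaces $K$ and $L$. We give a short proof of this theorem, including its stronger form for subspaces of quotients.

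After a renorming given by Grothendieck's inequality, raising $\zeta$ produces a space which contains all finite $\ell_2$-sums of the previous one isometrically. A single gliding hump induction then separates the spaces. The proof needs no Szlenk index, trees, Schreier families or Ramsey theory.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Operators are bounded and linear, subspaces are closed, and $B_X$ is the closed unit ball of a Banach space $X$. We write $X\tim Y$ for the projective tensor product and $\ell_p^n(X)$ for the $\ell_p$-sum of $n$ copies of $X$. Intervals of ordinals carry the order topology, and $C(\alpha)$ stands for $C([0,\alpha])$. As in \cite{CGS}, we agree that $C(\omega^{\omega^{-1}})$ is the scalar field.

By the work of Mazurkiewicz and Sierpi\'nski \cite{MS} and of Bessaga and Pe\l czy\'nski \cite{BP}, the spaces $C(\omega^{\omega^\xi})$, $0\leqslant\xi<\omega_1$, list the isomorphism classes of $C(K)$ for countably infinite compact metric $K$. Samuel \cite{Samuel} showed that the Szlenk index distinguishes these spaces; a short computation of this index is in \cite{Causey}. For projective tensor products, Causey, Galego and Samuel \cite{CGS1} found that the Szlenk index of $C(\omega^{\omega^\xi})\tim C(\omega^{\omega^\zeta})$ determines $\max\{\xi,\zeta\}$ and nothing more. They recovered the smaller ordinal in \cite{CGS}, and so obtained the following classification.

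\begin{theorem}[{\cite[Theorem 1.1]{CGS}}]\label{main}
Let $K$ and $L$ be countably infinite compact metric spaces. There is one and only one pair of ordinals $0\leqslant\zeta\leqslant\xi<\omega_1$ such that $C(K)\tim C(L)$ is isomorphic to $C(\omega^{\omega^\xi})\tim C(\omega^{\omega^\zeta})$.
\end{theorem}

The proof in \cite{CGS}, which is the only one known to us, introduces two families of invariants defined by transfinite averages along weakly null trees. Estimating them requires the Szlenk index, the Schreier families, the repeated averages hierarchy and the infinite Ramsey theorem.

Our purpose is to give a direct proof. The existence of the pair is immediate from \cite{BP}. Its uniqueness comes from the next theorem, which also yields the refinements in \cite{CGS} concerning subspaces of quotients and finite-dimensional factors (Corollary \ref{coro}). The scalars may be real or complex.

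\begin{theorem}\label{order}
Let $0\leqslant\xi,\eta<\omega_1$, $-1\leqslant\zeta\leqslant\xi$ and $-1\leqslant\nu\leqslant\eta$. If $C(\omega^{\omega^\xi})\tim C(\omega^{\omega^\zeta})$ is isomorphic to a subspace of a quotient of $C(\omega^{\omega^\eta})\tim C(\omega^{\omega^\nu})$, then either $\xi<\eta$, or $\xi=\eta$ and $\zeta\leqslant\nu$.
\end{theorem}

The idea is easiest to see for embeddings. Fix $\xi$ and regard $Y_\zeta=C(\omega^{\omega^\xi})\tim C(\omega^{\omega^\zeta})$, $\zeta<\xi$, as a space of matrices. Suppose we already know that $Y_\zeta$ embeds in no finite sum of earlier spaces of the list, and let $T:Y_{\zeta+1}\to Y_\zeta$ be an operator. Proper initial strips of rows or of columns of $Y_\zeta$ are such sums. Hence every copy of $Y_\zeta$ in $Y_{\zeta+1}$ contains unit vectors whose images under $T$ almost vanish on prescribed strips. Now $Y_{\zeta+1}$ contains $\ell_2^n(Y_\zeta)$, so we can choose a unit vector in each summand in such a way that the images are almost block diagonal. The sum of these vectors has norm $\sqrt n$, while its image is bounded independently of $n$. Thus $T$ is not an embedding. The ordinal $\xi$ is found in the same way, by comparing $\ell_1$-sums with an upper $\ell_2$-estimate.

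This plan is modelled on the original argument of Bessaga and Pe\l czy\'nski, whose theorem has been extended to various spaces of operators in \cite{Samuel2,GS}. The geometric ingredients also have clear predecessors. The norm we use is Grothendieck's Hilbertian norm \cite{Gro,Pi}. Upper $\ell_2$-estimates for blocks appear in \cite{DK,CPV}, and Proposition \ref{upper} is a counterpart of the transfinite asymptotic smoothness studied in \cite{CGS1}. Proposition \ref{sums}(ii) is a vector-valued form of the Rademacher construction of copies of $\ell_2^n$ in \cite{CPV,CGS}. The contrast between such copies and the $c_0$-behaviour of diagonal blocks is also the basis of \cite{CGS}. What we add is the use of $\ell_p^n$-sums of entire earlier spaces, together with nets that are tested against operators into earlier spaces. These two devices replace all of the combinatorics.

Sections \ref{ordinals} and \ref{norm} state the three classical theorems on which we rely and introduce the norm. Sections \ref{secsums} and \ref{secupper} contain the lower and upper estimates, Section \ref{induction} the induction, and Section \ref{last} the classification. The scalars are real until Section \ref{last}.

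\section{On countable compact spaces and intervals of ordinals}\label{ordinals}

For $0\leqslant\xi<\omega_1$ put $K_\xi=[0,\omega^{\omega^\xi})$ and $M_\xi=[0,\omega^{\omega^\xi}]$, and put $K_{-1}=M_{-1}=\{0\}$. For locally compact $K$, the space of continuous functions vanishing at infinity is denoted by $C_0(K)$. From \cite{BP} we need only the existence of isomorphisms.

\begin{theorem}[\cite{MS}]\label{ms}
Every non-empty countable compact metric space is homeomorphic to $[0,\alpha]$ for some $\alpha<\omega_1$.
\end{theorem}

\begin{theorem}[\cite{BP}]\label{bp}
If $0\leqslant\xi<\omega_1$ and $\omega^{\omega^\xi}\leqslant\alpha<\omega^{\omega^{\xi+1}}$, then $C(\alpha)$, $C(\omega^{\omega^\xi})$ and $C_0(K_\xi)$ are isomorphic.
\end{theorem}

The following standard facts provide room for finite sums.

\begin{lemma}\label{room}
Let $n\in\nn$.
\begin{enumerate}[(i)]
\item If $\xi\geqslant0$, then $K_\xi\times\{1,\ldots,n\}$ is homeomorphic to an open subset of $K_\xi$.
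\item If $-1\leqslant\nu<\zeta$, then $M_\nu^n\times\{-1,1\}^n$ is homeomorphic to an open subset of $K_\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ The space $K_\xi$, and therefore also $K_\xi\times\{1,\ldots,n\}$, is the topological sum of a sequence of compact intervals of order types less than $\omega^{\omega^\xi}$. Finite sums of these order types are still less than $\omega^{\omega^\xi}$. Placed one after another, the intervals therefore form an initial segment of $K_\xi$.

$(ii)$ Let $N=M_\nu^n\times\{-1,1\}^n$. If $\nu=-1$, then $N$ is finite and the claim is clear. Otherwise, each $s\in M_\nu$ has Cantor--Bendixson rank $\rho(s)\leqslant\omega^\nu$, and all other points near $s$ have smaller rank. The natural sum $\oplus$ of ordinals is strictly increasing in each variable, so the function
\[r(t,\sigma)=\rho(t_1)\oplus\cdots\oplus\rho(t_n)\]
has a strict local maximum at every point of $N$. By induction on $\beta$, we have $r\geqslant\beta$ on the $\beta$th derived set of $N$. Thus every point of $N$ has rank at most $\omega^\nu\cdot n<\omega^\zeta$. By Theorem \ref{ms}, $N$ is homeomorphic to some $[0,\alpha]$. Since the ordinal $\omega^{\omega^\zeta}$ has rank $\omega^\zeta$, we must have $\alpha<\omega^{\omega^\zeta}$.
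\end{proof}

\section{A convenient norm via Grothendieck's inequality}\label{norm}

In this section we replace the projective norm by an equivalent one, for which the estimates we need hold with constant $1$.

\begin{theorem}[Grothendieck \cite{Gro}; see \cite{Pi}]\label{gro}
There is a constant $k_G$ with the following property. If a finite real matrix $(m_{ij})$ satisfies $|\sum m_{ij}s_it_j|\leqslant1$ for all $s_i,t_j\in[-1,1]$, then $|\sum m_{ij}\langle x_i,y_j\rangle|\leqslant k_G$ for all $x_i,y_j$ in the unit ball of a Hilbert space.
\end{theorem}

Let $K,L$ be countable locally compact metrizable spaces. For $u:K\times L\to\rr$ set
\[\|u\|=\inf\ \sup_{k\in K}\|x_k\|\,\sup_{l\in L}\|y_l\|,\]
where the infimum runs over all representations $u(k,l)=\langle x_k,y_l\rangle$ by bounded families in a Hilbert space. This quantity is homogeneous, dominates the supremum norm, and satisfies $\|f\otimes g\|=\|f\|_\infty\|g\|_\infty$. It is also subadditive: rescale each of two representations so that its two suprema are equal, and take their orthogonal sum.

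Let $D(K,L)$ be the space of locally constant, compactly supported functions on $K\times L$, and let $V(K,L)$ be its completion in the norm $\|\cdot\|$.

\begin{lemma}\label{renorm}
$V(K,L)$ is isomorphic to $C_0(K)\tim C_0(L)$.
\end{lemma}

\begin{proof}
Both $K$ and $L$ have bases of compact open sets. Hence $D(K,L)$ is dense in $C_0(K)\tim C_0(L)$, and each $u\in D(K,L)$ is a finite sum $\sum u(k_i,l_j)1_{A_i}\otimes1_{B_j}$, where $(A_i)$ and $(B_j)$ are disjoint families of compact open sets, $k_i\in A_i$ and $l_j\in B_j$. Subadditivity gives $\|u\|\leqslant\|u\|_\pi$. If $\phi$ is a norm one functional on $C_0(K)\tim C_0(L)$, Theorem \ref{gro} applied to $m_{ij}=\phi(1_{A_i}\otimes1_{B_j})$ gives $|\phi(u)|\leqslant k_G\|u\|$. Thus $\|u\|_\pi\leqslant k_G\|u\|$.
\end{proof}

Three properties are clear from the definition. First, $V(K,\{0\})=C_0(K)$ isometrically. Second, if $A\subset K$ and $B\subset L$ are open, extension by zero embeds $V(A,B)$ isometrically in $V(K,L)$. Third, if $A$ and $B$ are clopen, multiplication by $1_{A\times B}$ defines a contractive projection $P_{A,B}$ of $V(K,L)$ onto $V(A,B)$. We write $A'=K\setminus A$ and $B'=L\setminus B$.

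\begin{lemma}\label{blocks}
Let $A\subset K$ and $B\subset L$ be clopen and let $u\in V(K,L)$. Then
\begin{enumerate}[(i)]
\item $\|u\|^2\leqslant\|P_{A,L}u\|^2+\|P_{A',L}u\|^2$ and $\|u\|^2\leqslant\|P_{K,B}u\|^2+\|P_{K,B'}u\|^2$;
\item $\|P_{A,B}u+P_{A',B'}u\|\leqslant\max\{\|P_{A,B}u\|,\|P_{A',B'}u\|\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $u\in D(K,L)$. Let $v=P_{A,L}u$, $w=P_{A',L}u$ and $\delta>0$. Write $v(k,l)=\langle x_k,y_l\rangle$ and $w(k,l)=\langle x'_k,y'_l\rangle$ with
\[\|x_k\|,\|x'_k\|\leqslant1,\qquad\|y_l\|\leqslant\|v\|+\delta,\qquad\|y'_l\|\leqslant\|w\|+\delta.\]
We may take $x_k=0$ for $k\in A'$ and $x'_k=0$ for $k\in A$. Then $(v+w)(k,l)=\langle x_k\oplus x'_k,y_l\oplus y'_l\rangle$ and $\|x_k\oplus x'_k\|\leqslant1$. This gives the first inequality in $(i)$, and the second follows by symmetry.

For $(ii)$, do the same with $v=P_{A,B}u$ and $w=P_{A',B'}u$. Now we may also take $y_l=0$ for $l\in B'$ and $y'_l=0$ for $l\in B$, so that $\|y_l\oplus y'_l\|\leqslant\max\{\|v\|,\|w\|\}+\delta$.
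\end{proof}

Let $\Lambda=\{(\xi,\zeta):-1\leqslant\zeta\leqslant\xi<\omega_1\}$, well-ordered lexicographically. For $a=(\xi,\zeta)\in\Lambda$ put
\[V_a=V_{\xi,\zeta}=V(K_\xi,K_\zeta).\]
By Theorem \ref{bp} and Lemma \ref{renorm}, $V_{\xi,\zeta}$ is isomorphic to $C(\omega^{\omega^\xi})\tim C(\omega^{\omega^\zeta})$. The first two spaces of the list are $V_{-1,-1}=\rr$ and $V_{0,-1}=c_0$.

\section{On $\ell_1^n$-sums and $\ell_2^n$-sums in the spaces $V_{\xi,\zeta}$}\label{secsums}

The next proposition supplies all the lower estimates of the paper.

\begin{proposition}\label{sums}
Let $n\in\nn$.
\begin{enumerate}[(i)]
\item If $0\leqslant\eta<\xi$, then $V_{\xi,-1}$ contains $\ell_1^n(V_{\eta,-1})$ isometrically.
\item If $-1\leqslant\nu<\zeta\leqslant\xi$, then $V_{\xi,\zeta}$ contains $\ell_2^n(V_{\xi,\nu})$ isometrically.
\end{enumerate}
\end{proposition}

\begin{proof}
$(i)$ For $f_1,\ldots,f_n\in C(M_\eta)$, the function $(t,\sigma)\mapsto\sum_i\sigma_if_i(t_i)$ on $M_\eta^n\times\{-1,1\}^n$ has supremum norm $\sum_i\|f_i\|_\infty$. Since $V_{\eta,-1}\subset C(M_\eta)$, the claim follows from Lemma \ref{room}(ii).

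$(ii)$ Put $K=K_\xi$, $M=M_\nu$ and $N=M^n\times\{-1,1\}^n$. We have $V_{\xi,\nu}\subset V(K,M)$, so by Lemma \ref{room} it suffices to embed $\ell_2^n(V(K,M))$ isometrically in $V(K\times\{1,\ldots,n\},N)$. To $u_1,\ldots,u_n\in D(K,M)$ we associate the locally constant, compactly supported function
\[u\bigl((k,i),(t,\sigma)\bigr)=\sigma_iu_i(k,t_i).\]
Its restriction to the rows $K\times\{i\}$ has norm at most $\|u_i\|$. Hence $\|u\|^2\leqslant\sum_i\|u_i\|^2$ by Lemma \ref{blocks}(i).

Conversely, let $r>\|u\|$ and write $\sigma_iu_i(k,t_i)=\langle x_{k,i},y_{t,\sigma}\rangle$ with $\|x_{k,i}\|\leqslant1$ and $\|y_{t,\sigma}\|\leqslant r$. Put $z_{i,t}=2^{-n}\sum_\sigma\sigma_iy_{t,\sigma}$. Averaging over $\sigma$ and using Bessel's inequality, we get
\[\langle x_{k,i},z_{i,t}\rangle=u_i(k,t_i)\qquad\text{and}\qquad\sum_{i=1}^n\|z_{i,t}\|^2\leqslant2^{-n}\sum_\sigma\|y_{t,\sigma}\|^2\leqslant r^2.\]
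By the first formula, the orthogonal projection of $z_{i,t}$ onto the closed span of $\{x_{k,i}:k\in K\}$ depends only on $i$ and $t_i$. Call it $w_{i,t_i}$. Then $u_i(k,s)=\langle x_{k,i},w_{i,s}\rangle$ for all $k\in K$ and $s\in M$. The coordinates $t_1,\ldots,t_n$ vary independently, so
\[\sum_{i=1}^n\|u_i\|^2\leqslant\sum_{i=1}^n\sup_{s\in M}\|w_{i,s}\|^2=\sup_{t\in M^n}\sum_{i=1}^n\|w_{i,t_i}\|^2\leqslant r^2.\]
Thus $(u_1,\ldots,u_n)\mapsto u$ extends to the required isometry.
\end{proof}

\section{On upper bounds for $a$-null nets}\label{secupper}

We now strengthen weak nullity by testing a net against all operators into earlier spaces of the list.

\begin{definition}
Let $a\in\Lambda$. A net $(u_d)$ in a Banach space $E$ is \emph{$a$-null in $E$} if $\|Ru_d\|\to0$ for every $b<a$ and every operator $R:E\to V_b$.
\end{definition}

For example, $(0,-1)$-null means weakly null. Every operator maps $a$-null nets to $a$-null nets. Moreover, if $E$ is isomorphic to a finite direct sum of spaces $V_b$ with $b<a$, then every $a$-null net in $E$ tends to $0$ in norm.

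\begin{proposition}\label{upper}
Let $a=(\xi,\zeta)$ and $b=(\eta,\nu)$ belong to $\Lambda$, with $\xi\geqslant0$ and $\eta\leqslant\xi$. Let $v\in V_b$, and let $(u_d)$ be an $a$-null net in $V_b$ with $\limsup\|u_d\|\leqslant r<\infty$.
\begin{enumerate}[(i)]
\item We always have $\limsup\|v+u_d\|^2\leqslant\|v\|^2+2r^2$.
\item If $\nu<\xi$, then $\limsup\|v+u_d\|^2\leqslant\|v\|^2+r^2$.
\item If $b\leqslant a$ and $\zeta<\xi$, then $\limsup\|v+u_d\|\leqslant\max\{\|v\|,r\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $b<a$, then $\|u_d\|\to0$ and there is nothing to prove. So assume $b\geqslant a$, which forces $\eta=\xi$. Put $K=K_\xi$ and $L=K_\nu$. By density we may assume that $v=P_{A,B}v$ for some compact initial intervals $A\subset K$ and $B\subset L$.

$(i)$ By Theorem \ref{bp}, each of $C(A)$ and $C(B)$ is finite-dimensional or isomorphic to some $C_0(K_\mu)$ with $\mu<\xi$. By Lemma \ref{renorm} and the symmetry of the tensor product, $V(A,B)$ is then isomorphic to a finite direct sum of spaces $V_c$ with $c<(\xi,-1)\leqslant a$. Hence $P_{A,B}u_d\to0$. Two applications of Lemma \ref{blocks}(i) give
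\[\|v+u_d\|^2\leqslant\|v+P_{A,B}u_d\|^2+\|P_{A,B'}u_d\|^2+\|P_{A',L}u_d\|^2,\]
and $(i)$ follows.

$(ii)$ Since $\nu<\xi$, the same reasoning applies to $V(A,L)$. Thus $P_{A,L}u_d\to0$, and the middle term on the right above tends to $0$.

$(iii)$ Here $b=a$, so $\nu=\zeta<\xi$ and again $P_{A,L}u_d\to0$. If $\zeta=-1$, the norm is the supremum norm and we are done. If $\zeta\geqslant0$, then $C(B)$ is finite-dimensional or isomorphic to some $C_0(K_\mu)$ with $\mu<\zeta$. So $V(K,B)$ is isomorphic to a finite direct sum of spaces $V_{\xi,\mu}$ with $-1\leqslant\mu<\zeta$, and $P_{K,B}u_d\to0$ as well. Therefore $u_d-P_{A',B'}u_d\to0$, and Lemma \ref{blocks}(ii) applied to $v+P_{A',B'}u_d$ finishes the proof.
\end{proof}

\section{On the existence of $a$-null nets}\label{induction}

This section contains the gliding hump argument. It treats both ordinals at once, and limit ordinals need no separate case.

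\begin{proposition}\label{hump}
Let $a=(\xi,\zeta)\in\Lambda$ with $\xi\geqslant0$. Let $E$ be a Banach space and $Q:E\to V_a$ an operator with $Q(B_E)\supset B_{V_a}$. If $\zeta\geqslant0$, assume also that $E$ is a subspace of $V_{\xi,\theta}$ for some $-1\leqslant\theta<\xi$. Then there is an $a$-null net $(u_d)$ in $E$ such that $\|Qu_d\|=1$ for all $d$ and $\limsup\|u_d\|\leqslant2$.
\end{proposition}

\begin{proof}
We use induction on $a$. Fix $\ee>0$ and finitely many operators $R_j:E\to V_{b_j}$ with $b_j<a$ and $\|R_j\|\leqslant1$. It suffices to find $u\in E$ such that
\begin{equation}\label{goal}
\|Qu\|=1,\qquad\|u\|\leqslant2+\ee,\qquad\|R_ju\|\leqslant\ee\ \text{ for all }j.
\end{equation}
Indeed, these vectors form the desired net, directed by enlarging the finite set of operators and decreasing $\ee$.

If $a=(0,-1)$, then $V_a=c_0$ and the $R_j$ are functionals. Lift the unit vector basis of $c_0$ to a sequence $(v_m)$ in $B_E$. By the Bolzano--Weierstrass theorem, $u=v_m-v_{m'}$ satisfies \eqref{goal} for some $m\neq m'$.

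Now let $a>(0,-1)$. Since there are finitely many $b_j$, we can choose $p\in\{1,2\}$ and $c<a$ as follows.
\begin{itemize}
\item If $\zeta=-1$, let $p=1$ and $c=(\eta,-1)$, where $0\leqslant\eta<\xi$ and no $b_j$ has first coordinate greater than $\eta$.
\item If $\zeta\geqslant0$, let $p=2$ and $c=(\xi,\nu)$, where $-1\leqslant\nu<\zeta$ and $b_j\leqslant c$ for all $j$.
\end{itemize}
Fix $n$ with $3/\sqrt n\leqslant\ee$. By Proposition \ref{sums}, $V_a$ contains an $\ell_p$-sum of subspaces $Y_1,\ldots,Y_n$, each isometric to $V_c$. The inductive hypothesis applies to each restriction $Q:Q^{-1}(Y_i)\to Y_i$. It gives a net $(u^i_d)_d$ which is $c$-null in $Q^{-1}(Y_i)$, hence in $E$, and satisfies
\[Qu^i_d\in Y_i,\qquad\|Qu^i_d\|=1,\qquad\limsup_d\|u^i_d\|\leqslant2.\]
The nets $(R_ju^i_d)_d$ are $c$-null too, so we can use Proposition \ref{upper} with $c$ in place of $a$. Let $s\in E$. If $p=1$, the triangle inequality and part $(i)$ of that proposition give
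\[\limsup_d\|s+u^i_d\|\leqslant\|s\|+2,\qquad\limsup_d\|R_j(s+u^i_d)\|^2\leqslant\|R_js\|^2+8.\]
If $p=2$, part $(ii)$ in the space $V_{\xi,\theta}\supset E$ and part $(iii)$ in the spaces $V_{b_j}$ give
\[\limsup_d\|s+u^i_d\|^2\leqslant\|s\|^2+4,\qquad\limsup_d\|R_j(s+u^i_d)\|\leqslant\max\{\|R_js\|,2\}.\]
Start from $s_0=0$, and for $i=1,\ldots,n$ put $s_i=s_{i-1}+u^i_{d_i}$. In either case, the estimates above let us choose each $d_i$ in turn so that
\[\|s_i\|<(2+\ee)\,i^{1/p}\qquad\text{and}\qquad\|R_js_i\|<3\,i^{1/p-1/2}\ \text{ for all }j.\]
The vector $Qs_n$ is a sum of unit vectors, one from each $Y_i$, so its norm is $n^{1/p}$. Hence $u=n^{-1/p}s_n$ satisfies \eqref{goal}.
\end{proof}

\section{The classification of the spaces $C(K)\tim C(L)$}\label{last}

It remains to deduce the theorems stated in the introduction.

\begin{proof}[Proof of Theorem \ref{order}]
Consider first real scalars. Put $a=(\xi,\zeta)$ and $b=(\eta,\nu)$, and suppose that $b<a$. A subspace of a quotient of $V_b$ is the image of its preimage in $V_b$. So there are a subspace $E$ of $V_b$ and a surjective operator $Q:E\to V_a$. By the open mapping theorem, after multiplying $Q$ by a constant we have $Q(B_E)\supset B_{V_a}$.

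If $\eta=\xi$, then $\nu<\zeta\leqslant\xi$, and Proposition \ref{hump} applies with $\theta=\nu$. If $\eta<\xi$, replace $V_a$ by its subspace $V_{\xi,-1}$ and $E$ by the preimage of this subspace. Then $a=(\xi,-1)$ is still greater than $b$, and the proposition applies again. In both cases we obtain an $a$-null net $(u_d)$ in $E$ with $\|Qu_d\|=1$ for all $d$. Testing it against the inclusion $E\to V_b$ gives $\|u_d\|\to0$, a contradiction.

Now consider complex scalars. For an algebraic tensor $u$ of complex functions, the real projective norms of $\operatorname{Re}u$ and $\operatorname{Im}u$ are each at most $2\|u\|_\pi$, and their sum is at least $\|u\|_\pi$. Hence the complex space $C(\omega^{\omega^\xi})\tim C(\omega^{\omega^\zeta})$ is real-isomorphic to $V_a\oplus V_a$. The latter is isomorphic to $V_a$, because $C(\omega^{\omega^\xi}\cdot2)$ is isomorphic to $C(\omega^{\omega^\xi})$ by Theorem \ref{bp}. The same holds for $b$. Complex subspaces and quotients are also real ones, so the real case gives $a\leqslant b$.
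\end{proof}

For a non-empty countable compact metric space $K$, define $\tau(K)=-1$ if $K$ is finite. Otherwise let $\tau(K)$ be the ordinal $\xi$ for which $C(K)$ is isomorphic to $C(\omega^{\omega^\xi})$. It exists by Theorems \ref{ms} and \ref{bp}, and it is unique by Theorem \ref{order}.

\begin{corollary}\label{coro}
Let $K,L,M,N$ be non-empty countable compact metric spaces, with $K$ and $M$ infinite. The following conditions are equivalent.
\begin{enumerate}[(i)]
\item Each of $C(K)\tim C(L)$ and $C(M)\tim C(N)$ is isomorphic to a subspace of a quotient of the other.
\item $C(K)\tim C(L)$ is isomorphic to $C(M)\tim C(N)$.
\item $\{\tau(K),\tau(L)\}=\{\tau(M),\tau(N)\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\xi$ be the larger and $\zeta$ the smaller of $\tau(K)$ and $\tau(L)$. Then $C(K)\tim C(L)$ is isomorphic to $C(\omega^{\omega^\xi})\tim C(\omega^{\omega^\zeta})$. When $L$ is finite, this uses that $C(K)$ is isomorphic to its finite powers, by Theorem \ref{bp}. The same applies to $M$ and $N$. Hence $(iii)$ implies $(ii)$, and $(i)$ implies $(iii)$ by Theorem \ref{order}. Clearly $(ii)$ implies $(i)$.
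\end{proof}

Taking $M=[0,\omega^{\omega^\xi}]$ and $N=[0,\omega^{\omega^\zeta}]$ with $0\leqslant\zeta\leqslant\xi<\omega_1$, we obtain Theorem \ref{main}.

\end{document}
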